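\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Discrete Breathers with Prescribed Pseudoaction or Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variational criterion of Aubry, Kopidakis and Kadelburg yields a hard Discrete Breather (DB) whose pseudoaction is at most that of a trial loop. Aubry and Kopidakis expected equality for sufficiently hard potentials. We give a definition of hardness which allows cubic anharmonicity, and prove this equality in every dimension. Our main result is that hardness is not needed in dimensions $2$, $3$ and $4$. For all even potentials with positive curvature, and for almost all asymmetric ones, a single trial loop satisfying the criterion gives hard DBs at every pseudoaction and every energy from its own upward. This statement is false in dimension $1$ and in every dimension $d\ge5$. The existence proofs use no small parameter and cover both optical and acoustic phonons.
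\end{abstract}

\section{Introduction}

A Discrete Breather (DB) is a periodic vibration of a nonlinear lattice that stays localized in space. It is called hard when its frequency lies above the phonon band. Since a DB traps energy, it is natural to ask which amounts of energy can be trapped in this way.

After the prediction of Sievers and Takeno \cite{ST}, DBs were constructed by continuation from uncoupled oscillators \cite{MA,Aub}. Later proofs treat small amplitudes \cite{Jam,BPP}, prescribe the frequency in chains \cite{Pan}, or verify particular solutions by computer \cite{ArK}. The criterion of Aubry, Kopidakis and Kadelburg \cite{AKK}, which we use in the form given in \cite{AK}, applies to convex potentials in any dimension and at any coupling. It produces one DB, with only an upper bound on its pseudoaction. In \cite{AK} it is noted that this bound need not be attained. Equality is expected there for potentials that are hard enough, in a sense left to be defined.

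The closest results with an exactly prescribed size concern the Discrete Nonlinear Schr\"odinger equation \cite{Wei,Her,HJT,Gua}. There a DB has a single harmonic and no static part. These works assume that the ratio of the nonlinear potential to the squared amplitude is monotone, or that the nonlinearity is strongly focusing near zero. We know of no result giving DBs at all energies above a threshold, in a lattice of oscillators at arbitrary coupling, without an assumption of this kind.

We first prove the expected equality for hard potentials. We then remove hardness in dimensions $2$, $3$, $4$, and show that it cannot be removed in any other dimension.

Several ideas are borrowed. Maximizing sequences are decomposed by concentration-compactness \cite{Lio}. The role of dimension four is known for Schr\"odinger ground states at a spectral edge \cite{HJL,JS} and has been used in constrained problems \cite{Iko}. Even potentials are handled by a crossing argument from the Frenkel--Kontorova model \cite{ALD}. For asymmetric potentials we localize the variational problem, in the spirit of multibump constructions \cite{AGT}, and adapt the genericity argument of Bernard and Contreras \cite{BC,Ber}. The principal new steps are Lemma~\ref{edge}, which excludes the band edge in the presence of all harmonics and of a long-range static strain, and Lemma~\ref{generic}, which obtains pinning from the turning points of the oscillations.

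\section{Existence Proofs at Prescribed Pseudoaction or Energy}

\paragraph{The model and the criterion}
We consider on $\Z^d$ the Hamiltonian
\begin{equation}
\sum_i\Big(\tfrac12\dot u_i^2+V(u_i)\Big)+\sum_{<i,j>}W(u_j-u_i),
\end{equation}
with nearest-neighbor bonds oriented along the positive axes. We assume
$$W\in C^4,\qquad W(0)=W'(0)=0,\qquad W''>0 .$$
Either $V$ has the same properties (optical case) or $V\equiv0$ (acoustic case). Put $k=W''(0)$ and $k_0=V''(0)$. The top $\Omega$ of the phonon band is given by $\Omega^2=k_0+4dk$.

A \emph{spring} $e$ is a bond or, in the optical case, a site. Its elongation $(Du)_e$ is $u_j-u_i$ or $u_i$, its potential $P_e$ is $W$ or $V$, and $k_e=P_e''(0)$. For a $2\pi$-periodic function of $\varphi$, $\av f$ is its average and $|f|_\infty$ its maximum modulus. The lattice Laplacian is $\Delta$, and in a formula at site $i$ the sum $\sum_j$ runs over the neighbors of $i$. The letters $c,C$ denote positive constants. The pseudoaction and average energy of a loop are
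$$J(u)=\sum_i\av{u_i'^2},\qquad E(u)=\sum_e\av{P_e((Du)_e)} .$$

Let $X$ be the Hilbert space of loops with zero average and norm $\|a\|^2=J(a)$. Let $B$ be the closure of $D\ell^2$ in $\ell^2$. Its elements have the form $Db$ for a static displacement $b$, which belongs to $\ell^2$ in the optical case. Set
$$F(a)=\min_{Db\in B}E(b+a).$$
The criterion of \cite{AK} asks for a trial loop $a$ with $E(b+a)>\frac12\Omega^2J(a)$ for all $b$. This implies
\begin{equation}\label{crit}
F(a)>\tfrac12\Omega^2J(a),
\end{equation}
which is all we shall assume. With $F'$ the gradient in $X$, define the frequency and the energy of a loop by
\begin{equation}\label{omH}
\omega^2(a)=\frac{(F'(a),a)}{J(a)},\qquad H(a)=F(a)+\tfrac12(F'(a),a).
\end{equation}

A DB is a loop $a\neq0$ with $F'(a)=\omega^2a$, and it is hard if $\omega>\Omega$. We check after Lemma~\ref{relax} that $b+a(\omega t)$ then solves the equations of motion with energy $H(a)$, and that $a$ decays exponentially if the DB is hard.

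\medskip\noindent\textit{Equality Property.} Whenever a loop $a\in X$ satisfies (\ref{crit}), there is a hard DB of pseudoaction $J_0$ for every $J_0\ge J(a)$, and a hard DB of energy $H_0$ for every $H_0\ge H(a)$.
\medskip

We call the potentials \emph{hard} if
\begin{equation}\label{hard}
a\ne0\ \text{ and }\ 2F(a)\ge\Omega^2J(a)\quad\Longrightarrow\quad(F'(a),a)>2F(a).
\end{equation}

\begin{theorem}\label{T1}
Hard potentials have the Equality Property in every dimension. The potentials are hard in each of the following cases.
\begin{itemize}
\item[(i)] Each satisfies $xP'(x)\ge2P(x)$, and one of them does so strictly for all $x\ne0$.
\item[(ii)] Each nonzero potential has the form $\frac12k_ex^2+\frac13\alpha_ex^3+\frac14\beta_ex^4$ with $2\alpha_e^2\le k_e\beta_e$, and one of them has $\beta_e>0$.
\end{itemize}
\end{theorem}

To define ``almost all'', call \emph{marked} the sites in the optical case and the bonds in the acoustic case, and let $P$ be their potential. Fix smooth functions $\zeta_1,\zeta_2,\dots$ with compact support in $(-1,1)\setminus\{0\}$, such that no nonzero signed Radon measure on this set annihilates all of them. Scale them so that $\sum_n\|\zeta_n\|_{C^4}<\min_{[-1,1]}P''$. This sum may be as small as we wish. Put
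\begin{equation}\label{pert}
P_s=P+\sum_ns_n\zeta_n,\qquad s\in(-1,1)^{\mathbb N},
\end{equation}
and give $s$ the product of uniform measures. The phonon band does not depend on $s$.

\begin{theorem}\label{T2}
Let $d\in\{2,3,4\}$.
\begin{itemize}
\item[(a)] If $V$ and $W$ are even, the Equality Property holds.
\item[(b)] For arbitrary $V$ and $W$, it holds for almost every $s$ when $P$ is replaced by $P_s$.
\end{itemize}
\end{theorem}

The exceptional set in (b) does not depend on the trial loop, on $J_0$ or on $H_0$.

\begin{theorem}\label{T3}
Let $d=1$ or $d\ge5$. There are an even polynomial $V$ with $V''>0$, a harmonic $W$, and a loop $a$ satisfying (\ref{crit}), such that no DB with $\omega\ge\Omega$ has pseudoaction $J(a)$ or energy $H(a)$. This remains true for all $s$ in (\ref{pert}) if $\sum_n\|\zeta_n\|_{C^4}$ is small enough.
\end{theorem}

Thus each part of Theorem~\ref{T2} holds in exactly the dimensions stated.

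\paragraph{Relaxation of the static displacements}
The harmonic energy
$$Q(a)=\tfrac12\sum_ek_e\av{(Da)_e^2}$$
satisfies $Q\le\frac12\Omega^2J$ by Wirtinger's inequality. We write $|a|_\infty=\max_i|a_i|_\infty$.

\begin{lemma}\label{relax}
The following hold, with constants uniform on bounded subsets of $X$.
\begin{itemize}
\item[(a)] The minimum defining $F$ is attained at a unique $\bar x=Db$. The map $a\mapsto x(a)=\bar x+Da$ is Lipschitz for the norm $(\sum_e|x_e|_\infty^2)^{1/2}$. The function $F$ is convex, is positive except at $0$, and has a Lipschitz gradient. For $\xi\in B$ and $\eta\in X$,
\begin{equation}\label{EL}
\sum_e\av{P_e'(x_e)}\xi_e=0,\qquad (F'(a),\eta)=\sum_e\av{P_e'(x_e)(D\eta)_e}.
\end{equation}
\item[(b)] If $a_n\rightharpoonup a$, then $x_e(a_n)\to x_e(a)$ uniformly for each $e$, and $F'(a_n)\rightharpoonup F'(a)$. If $r_n\rightharpoonup0$, then $F(a+r_n)-F(r_n)\to F(a)$.
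\item[(c)] $|F(a)-Q(a)|\le C|a|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\sum_i|a_i|_\infty^2\le CJ(a)$ and $P_e(x)\ge c\min(x^2,|x|)$. Jensen's inequality gives $\sum_eP_e((Db)_e)\le E(b+a)$. So the competitors with $E(b+a)\le E(a)$ have $Db$ bounded in $\ell^\infty$, and then in $\ell^2$. On the corresponding range of elongations, $P_e''$ lies between two positive constants. The minimization is therefore uniformly convex, which gives existence, uniqueness, Lipschitz dependence and (\ref{EL}). A partial minimum of a jointly convex function is convex. If $F(a)=0$ then $Da=0$, so $a=0$.

(b) Each $a_{n,i}$ converges uniformly. Any weak limit point of the static parts satisfies the first equation in (\ref{EL}) for $a$, so it is the minimizer. The convergence of $F'$ follows from the second equation. Finally,
$$F(a+r_n)-F(r_n)=\int_0^1(F'(r_n+ta),a)\,dt\longrightarrow\int_0^1(F'(ta),a)\,dt=F(a).$$

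(c) Taking $b=0$ gives the upper bound. For the lower bound put $v=(Da)_e$. Taylor's formula at $\bar x_e$ gives
$$\av{P_e(\bar x_e+v)}\ge c\bar x_e^2+\tfrac12\big(k_e-C|\bar x_e|-C|v|_\infty\big)\av{v^2}
\ge\big(\tfrac12k_e-C|v|_\infty\big)\av{v^2}-C\av{v^2}^2 .$$
Sum over $e$.
\end{proof}

By (\ref{EL}), a DB gives a solution $u=b+a$ of
\begin{equation}\label{motion}
-\omega^2u''=D^*\big(P_e'((Du)_e)\big)_e .
\end{equation}
This is the equation of motion for $u(\omega t)$, whose energy is $\frac12\omega^2J+F=H(a)$. Conversely, in the optical case, which is the one used in Theorem~\ref{T3}, every nonconstant periodic solution of finite energy arises in this way. Indeed its average $b$ is in $\ell^2$, and the averaged equation says that $b$ is the minimizer.

To see the localization, multiply (\ref{motion}) at site $i$ by $a_i$ and average. With $\rho_i=\av{a_i^2}^{1/2}$ we get
$$\omega^2\rho_i\le(\Omega^2+o(1))\max_{|j-i|\le1}\rho_j\qquad(|i|\to\infty).$$
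For $\omega>\Omega$ this gives exponential decay.

\paragraph{Splitting of maximizing sequences}
A sequence of loops can separate into distant pieces and a spreading wave. We describe the limit by a \emph{cluster} $z=(y;a^1,a^2,\dots)$ in the Hilbert sum $\R\oplus X\oplus X\oplus\cdots$, with
$$J(z)=y^2+\sum_lJ(a^l),\qquad F(z)=\tfrac12\Omega^2y^2+\sum_lF(a^l).$$
The $a^l$ are the \emph{components} of $z$, and a loop is the cluster $(0;a,0,\dots)$. Formulas (\ref{omH}) define $\omega(z)$ and $H(z)$.

We treat two problems together. A cluster is \emph{normalized} if $J(z)=J_0$ in the first problem, and if $H(z)=H_0$ in the second. By convexity, $H(tz)\ge tH(z)$ for $t\ge1$. Hence each $z\ne0$ has a unique normalized positive multiple $\hat z$, and the normalizing factor is Lipschitz in $z$, $J_0$, $H_0$ on bounded sets away from zero. We maximize the scale-invariant function
$$\Phi(z)=F(\hat z)\quad\text{(first problem)},\qquad
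\Phi(z)=\min_{t>0}J(tz)\big(F(tz)-H_0\big)\quad\text{(second problem)}.$$
The latter is a form of the Maupertuis principle. The derivative in $t$ is $2tJ(z)(H(tz)-H_0)$, so the minimum is attained only at $tz=\hat z$. At a normalized $z$,
\begin{equation}\label{grad}
\Phi'(z)=\nu(z)\big(F'(z)-\omega^2(z)z\big),
\end{equation}
where $\nu=1$ in the first problem and $\nu=J(z)$ in the second.

Normalized clusters with $\Phi$ bounded below have $J$ bounded above and away from zero. In the second problem this follows from $(F'(z),z)\ge F(z)$, which gives $-\Phi(z)\ge H_0J(z)/3$, and then from $H(z)\le CJ(z)$.

Let $m$ be the supremum of $\Phi$ over loops, which is finite. A cluster is \emph{optimal} if it is normalized and $\Phi(z)=m$.

\begin{lemma}\label{split}
Every nonzero cluster satisfies $\Phi(z)\le m$. Every normalized maximizing sequence of loops $a_n$ has a subsequence with $\omega(a_n)\to\omega(z)$ for some optimal $z$. If translates of the $a_n$ converge weakly to $a\ne0$, then $z$ can be chosen to have $a$ as a component.
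\end{lemma}

\begin{proof}
Let $\sigma_i=(-1)^{i_1+\dots+i_d}$. The loop equal to $\sqrt2N^{-d/2}\sigma_i\cos\varphi$ on a cube of side $N$, and zero elsewhere, has $J=1$ and $Q\to\Omega^2/2$ as $N\to\infty$. Add $y$ times this loop to widely separated translates of more and more components of $z$. By Lemma~\ref{relax}(b),(c) we obtain loops $a_n$ with
$$J(a_n)\to J(z),\qquad F(ta_n)\to F(tz)\quad(t>0).$$
These functions of $t$ are convex and differentiable, so they converge locally uniformly together with their derivatives. Hence $\Phi(a_n)\to\Phi(z)$, and $\Phi(z)\le m$.

Now let $a_n$ be a normalized maximizing sequence and put $r_n^0=a_n$. Given $r_n^{l-1}$, translate it so that $|r_n^{l-1}|_\infty$ is attained at the origin, extract a weak limit $a^l$, and call the difference $r_n^l$. At the first step we may use prescribed translations instead. Along a diagonal subsequence,
$$J(r_n^{l-1})=J(a^l)+J(r_n^l)+o(1),\qquad F(tr_n^{l-1})=F(ta^l)+F(tr_n^l)+o(1).$$
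Thus $\sum_lJ(a^l)<\infty$, and $\lim_n|r_n^l|_\infty\le|a^{l+1}|_\infty\to0$ as $l\to\infty$. Define $y$ by $J(z)=\lim J(a_n)$. Lemma~\ref{relax}(c) and $Q\le\frac12\Omega^2J$ give, after a further extraction, a number $\delta\ge0$ such that
$$F(ta_n)\to F(tz)-\delta t^2\qquad(t>0).$$
Evaluating at the normalizing factor of $z$ gives $m\le\Phi(z)-c\delta$. So $\delta=0$ and $\Phi(z)=m$. Convergence of the derivatives at $t=1$ shows that $z$ is normalized and that $\omega(a_n)\to\omega(z)$.
\end{proof}

Suppose that a trial loop $a$ satisfies (\ref{crit}), and that $J_0\ge J(a)$ or $H_0\ge H(a)$ respectively. The cluster $(y;a,0,\dots)$ is normalized for a suitable $y$ and has $F>\frac12\Omega^2J$. Therefore
\begin{equation}\label{gain}
m>\tfrac12\Omega^2J_0,\qquad\text{respectively}\qquad m>-\frac{H_0^2}{2\Omega^2}.
\end{equation}
The right-hand sides are the values of $\Phi$ at $(1;0,0,\dots)$. So under (\ref{gain}) every optimal cluster has a nonzero component. To prove the Equality Property we must deduce from (\ref{gain}) that a normalized hard DB exists.

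\begin{lemma}\label{opt}
Let $z$ be optimal and $\omega=\omega(z)$.
\begin{itemize}
\item[(a)] Each nonzero component is a DB of frequency $\omega$. Moreover $\omega\ge\Omega$, and $y=0$ if $\omega>\Omega$.
\item[(b)] If $J(\tilde z)\le J(z)$ and $F(t\tilde z)\ge F(tz)$ for all $t>0$, then $\tilde z$ is optimal with the same frequency.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{grad}), $F'(a^l)=\omega^2a^l$ and $\Omega^2y=\omega^2y$. If $y=0$, replacing $y$ by $\sqrt\epsilon$ changes $\Phi$ by $\frac12\nu(z)(\Omega^2-\omega^2)\epsilon+o(\epsilon)$. So $\omega\ge\Omega$.

(b) Let $\tau^2=J(z)/J(\tilde z)\ge1$. Convexity gives $F(t\tau\tilde z)\ge\tau F(tz)$. Hence $\Phi(\tilde z)\ge m$, strictly if $\tau>1$, and so $\tau=1$ and $\Phi(\tilde z)=m$. In the second problem, the $t$ that minimizes for $\tilde z$ then also minimizes for $z$, so it equals $1$. In both problems $\tilde z$ is normalized, and the graphs of $F(t\tilde z)$ and $F(tz)$ touch at $t=1$. Their derivatives agree there.
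\end{proof}

\paragraph{Hard potentials}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put
$$\gamma=\frac{2F}{J},\qquad R=\frac{H}{\omega J}=\frac{\omega^2+\gamma}{2\omega}.$$
On normalized clusters, $\Phi=\frac12\gamma J_0$ in the first problem and $\Phi=-\frac12\omega^2J^2=-H_0^2/(2R^2)$ in the second. By (\ref{gain}), an optimal $z$ has $\gamma(z)>\Omega^2$, respectively $R(z)>\Omega$. If $y\ne0$ then $\omega=\Omega$, so $\gamma(z)>\Omega^2$ in both problems. Since $\gamma(z)$ is a weighted mean of $\Omega^2$ and the $\gamma(a^l)$, some nonzero component $a$ has $\gamma(a)\ge\gamma(z)$. It also has $R(a)\ge R(z)$.

Along the ray $ta$, parametrized by $t$ or by $H$,
$$\frac{d\gamma}{dt}=\frac2t(\omega^2-\gamma),\qquad\frac{d\log R^2}{dH}=\frac{\omega^2-\gamma}{\omega^2H}.$$
The second formula follows from $\partial\Phi/\partial H_0=-J$. At $t=1$ we have $\omega\ge\Omega$, so (\ref{hard}) gives $\omega^2>\gamma$. Both $\gamma$ and $R$ increase as long as this inequality lasts. At a first point where it failed we would have $\omega^2=\gamma=R^2>\Omega^2$, contradicting (\ref{hard}). So they increase strictly for all $t\ge1$.

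If $a$ were not the whole cluster, its normalizing factor would exceed $1$ and we would get $\Phi(a)>m$. Thus $a$ is a normalized DB. It is hard because $\omega^2>\gamma$ and $\omega>R$.

It remains to check the two examples. By (\ref{EL}), $(F'(a),a)=\sum_e\av{x_eP_e'(x_e)}$, which proves (i). For (ii), drop the index $e$ and let $\bar x=\av x$. For $\beta>0$, expansion gives
\begin{multline*}
\Big\langle(x+\bar x)P'(x)-3P(x)+\frac k2(x-\bar x)^2\Big\rangle\\
=\frac\beta4\Big\langle\Big(x^2+2\bar xx-2\bar x^2+\frac{2\alpha}\beta\bar x\Big)^2\Big\rangle+\beta\bar x^4+\Big(\frac k2-\frac{\alpha^2}\beta\Big)\bar x^2 .
\end{multline*}
This is positive unless $x\equiv0$. For a harmonic spring the left side is $k\bar x^2/2$. Summing and using (\ref{EL}), we get $(F'(a),a)>3F(a)-Q(a)$ for $a\ne0$. Since $Q\le\frac12\Omega^2J$, this implies (\ref{hard}).
\end{proof}

\paragraph{Exclusion of the band edge}
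We use two classical rearrangement inequalities.
\begin{itemize}
\item If $P$ is convex and the distributions of $f$ and $g$ are given, $\av{P(f+g)}$ is largest when $f$ and $g$ are similarly ordered \cite{Lor}.
\item If $f\in H^1(0,2\pi)$ takes almost every value of its range at least $N$ times, its decreasing rearrangement $f^*$ on $[0,2\pi]$ satisfies $N^2\av{(f^{*\prime})^2}\le\av{f'^2}$ \cite{Duf,LS}.
\end{itemize}
Call a loop \emph{ordered} if each $\sigma_ia_i$ is even in $\varphi$ and nonincreasing on $[0,\pi]$. For any $a\in X$, the loop
$$\tilde a_i(\varphi)=\sigma_i(\sigma_ia_i)^*(2|\varphi|),\qquad|\varphi|\le\pi,$$
is ordered and has $J(\tilde a)\le J(a)$. On a bond, $a_j-a_i=\sigma_j(\sigma_ia_i+\sigma_ja_j)$. Hence $E(b+t\tilde a)\ge E(b+ta)$ for every $b$, and so $F(t\tilde a)\ge F(ta)$. By Lemma~\ref{opt}(b), the components of an optimal cluster can be made ordered without changing its frequency.

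\begin{lemma}\label{edge}
If $d\in\{2,3,4\}$, no ordered DB has frequency $\Omega$. Consequently, under (\ref{gain}), every optimal cluster has $\omega>\Omega$ and $y=0$.
\end{lemma}

\begin{proof}
Suppose that $a$ is such a DB. We show that its first harmonic is not square summable.

\emph{Step 1: an equation for the first harmonic.} The functions $p_i=-\sigma_ia_i'$ are odd, and nonnegative on $[0,\pi]$. Differentiating (\ref{motion}) gives
$$-\Omega^2p_i''=V''(u_i)p_i+\sum_jW''(x_{ij})(p_i+p_j).$$
So $p_i$ is concave on $[0,\pi]$. Put
$$\psi_i=\av{p_i\sin\varphi}=\sigma_i\av{a_i\cos\varphi}.$$
Then $\psi\in\ell^2$, and concavity gives $|p_i|_\infty+|a_i|_\infty\le C\psi_i$.

For a bond write $p_e=p_i+p_j$ and $\psi_e=\psi_i+\psi_j$. For any spring, let $\kappa_e$ be the average of $P_e''(x_e)$ with the nonnegative weight $p_e\sin\varphi$, or $k_e$ if the weight vanishes. These numbers lie between two positive constants. Setting $\kappa_i=0$ in the acoustic case, we have
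$$\Omega^2\psi_i=\kappa_i\psi_i+\sum_j\kappa_{ij}(\psi_i+\psi_j).$$
Hence $\psi_j\le C\psi_i$ for neighbors, and $\psi>0$ everywhere. The equation can be rewritten as
\begin{equation}\label{schr}
\sum_j\kappa_{ij}(\psi_j-\psi_i)=q_i\psi_i,\qquad q_i=-(\kappa_i-k_0)-2\sum_j(\kappa_{ij}-k).
\end{equation}

\emph{Step 2: decay of the coefficients.} Let $g_e=P_e'(x_e)-k_ex_e$, so that $\sum_e|g_e|_\infty<\infty$. Let $h_i$ be the $L^2$ norm of the part of $a_i$ made of harmonics of order at least $2$. Projecting (\ref{motion}) on these harmonics gives
$$4\Omega^2h_i\le(k_0+2dk)h_i+k\sum_jh_j+|(D^*g)_i|_\infty .$$
The nonnegative matrix on the right has norm $\Omega^2$ on both $\ell^1$ and $\ell^\infty$. Iterating gives $h\in\ell^1$.

Let $v=\pm(Da)_e$, with the sign chosen so that $v'=-p_e$. Then $v$ equals $2\psi_e\cos\varphi$ plus higher harmonics, and $|v|_\infty\le C\psi_e$. Since $\av{\cos^3\varphi}=0$,
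$$|\av{vp_e\sin\varphi}|=\tfrac12|\av{v^2\cos\varphi}|\le C\psi_e\sum_{i\in e}h_i .$$
Expanding $P_e''(x)=k_e+P_e'''(0)x+O(x^2)$, we conclude that
\begin{equation}\label{kappa}
\sum_e\big|\kappa_e-k_e-P_e'''(0)\bar x_e\big|<\infty .
\end{equation}

In the optical case, $(k_0-k\Delta)b=-D^*\av g$, and so $\bar x\in\ell^1$. In the acoustic case, (\ref{EL}) gives $k\bar x=-\Pi\av g$, where $\Pi$ is the orthogonal projection on $B$. This projection is a bounded Fourier multiplier. For $d\ge3$ its kernel consists of second differences of the Green function $G$, defined by $-\Delta G=\delta_0$. We have
$$G_i=c_d|i|^{2-d}+O(|i|^{-d})$$
by \cite[Theorem 4.3.1]{LL}, so the kernel is $O(|i|^{-d})$ and belongs to $\ell^{5/4}$. In both cases, (\ref{kappa}) therefore shows that $q$ has a bounded Fourier transform, and that $(\kappa_e-k_e)_e\in\ell^{5/4}$ if $d\ge3$.

\emph{Step 3: $d=2$.} Let $\chi_i=(1-|i_1|/N)_+(1-|i_2|/N)_+$. Multiply (\ref{schr}) by $\chi_i^2/\psi_i$ and sum:
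$$\sum_{<i,j>}\kappa_{ij}\Big(\chi_i\sqrt{\psi_j/\psi_i}-\chi_j\sqrt{\psi_i/\psi_j}\Big)^2
=\sum_{<i,j>}\kappa_{ij}(\chi_i-\chi_j)^2+\sum_i\chi_i^2q_i .$$
The first sum on the right is bounded in $N$ because $d=2$. The Fourier transform of $\chi$ is a product of Fej\'er kernels, so that of $\chi^2$ is nonnegative. Since $\chi_0=1$, the second sum is at most $\sup|\hat q|$.

Let $N\to\infty$ and use $|\log r|\le|r^{1/2}-r^{-1/2}|$. This gives
$$\sum_{<i,j>}(\log\psi_i-\log\psi_j)^2<\infty .$$
The effective resistance between $0$ and $i$ in $\Z^2$ is $O(\log|i|)$. Hence $|\log\psi_i|=O(\sqrt{\log|i|})$, and $\psi\notin\ell^2$.

\emph{Step 4: $d=3,4$.} By (\ref{schr}), Step 2 and $\psi_j\le C\psi_i$, we have $\Delta\psi\le\tilde q\psi$ with $0\le\tilde q\in\ell^{5/4}$. For $\epsilon>0$, the function $\psi+\epsilon G$ satisfies the same inequality. Put $f=\log\big(G/(\psi+\epsilon G)\big)$. From $e^r\ge1+r$,
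$$\tilde q_iG_i\ge\sum_j\big(G_je^{f_i-f_j}-G_i\big)\ge(1+f_i)(\Delta G)_i-\Delta(Gf)_i .$$
Since $f_0\le\log(G_0/\psi_0)$, this gives $-\Delta(Gf)\le\tilde qG+C\delta_0$ with $C$ independent of $\epsilon$. Also $Gf\le G\log(1/\epsilon)$, which tends to zero at infinity. The maximum principle yields
$$Gf\le G*(\tilde qG)+CG .$$
For any sites $i,n$, one of $|i-n|$ and $|n|$ is at least $|i|/2$, so
$$G_{i-n}G_n\le CG_i(G_{i-n}+G_n).$$
As $G\in\ell^5$, H\"older's inequality gives $G*(\tilde qG)\le CG$. Thus $f\le C$ uniformly in $\epsilon$, and $\psi\ge cG$. But $G\notin\ell^2$ for $d=3,4$.
\end{proof}

\paragraph{Symmetric potentials}
The spreading wave has been excluded. For even potentials we can also exclude the separation into several pieces.

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Let $a$ be a component of an optimal cluster. Put
$$b_i=-\tfrac12(\max a_i+\min a_i),\qquad f_i=|a_i+b_i| .$$
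Then $b\in\ell^2$, and $f_i$ takes each value in $(0,\max f_i)$ at least four times. Define $v_i(\varphi)=f_i^*(4|\varphi|)$ on $I=[-\pi/2,\pi/2]$. It vanishes at the ends of $I$, and we extend it by $v_i(\varphi+\pi)=-v_i(\varphi)$. Then $J(\sigma v)\le J(a)$.

For an antiperiodic loop, the average energy is an even convex function of the static displacement, so $F=E$. Using $W(x-x')\le W(|x|+|x'|)$ and rearranging, we get
$$F(t\sigma v)=\sum_i\av{V(tv_i)}+\sum_{<i,j>}\av{W(tv_i+tv_j)}\ge E(tb+ta)\ge F(ta).$$
By Lemma~\ref{opt}(b), we may assume that all components have this form.

Suppose that $\sigma v$ and $\sigma w$ are two nonzero components. Translate $w$ far enough that $v_i(0)>w_i(0)$ at some site $i$ and $v_n(0)<w_n(0)$ at another site $n$. Replace $v,w$ on $I$ by $\max(v,w)$ and $\min(v,w)$, extended antiperiodically. The total pseudoaction is unchanged. At every scale $t$, the total on-site energy is unchanged and, by convexity of $W$, the total bond energy does not decrease.

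By Lemma~\ref{opt}, both $v$ and $\max(v,w)$ therefore solve
$$-\omega^2v_i''=V'(v_i)+\sum_jW'(v_i+v_j)$$
with the same $\omega$. Their difference $r=\max(v,w)-v$ is nonnegative on $I$ and satisfies $-r_i''\ge c\sum_jr_j$ there, at every site. At the site $i$ chosen above, $r_i$ is concave, nonnegative and zero at $\varphi=0$, so it vanishes identically. The inequality then forces $r$ to vanish at the neighbors, and hence everywhere. This contradicts $r_n(0)>0$.

So there is exactly one nonzero component. By Lemma~\ref{edge}, it is a normalized hard DB.
\end{proof}

\paragraph{Asymmetric potentials and pinning}
Without symmetry, the static relaxation spoils the crossing argument, and we do not claim that $m$ is attained by a loop. Instead we look for a local maximum, in which the pieces are held in place by the lattice. Let $\mathcal A$ be the set of amplitudes $|x_e(a^l)|_\infty$, where $e$ is marked and $a^l$ is a component of an optimal cluster.

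\begin{lemma}\label{pin}
Suppose that every optimal cluster has $\omega>\Omega$ and that $\mathcal A$ contains no interval $(0,\theta_0)$. Then there is a normalized hard DB.
\end{lemma}

\begin{proof}
Let $S_\eta$ be the closed set of normalized loops with $\Phi\ge m-\eta$. By Lemma~\ref{split}, there are $\eta,\delta>0$ such that $\omega^2\ge\Omega^2+2\delta$ on $S_\eta$. Choose $\theta>0$ outside $\mathcal A$ and so small that
$$P_e''(x)\le(1+\delta/\Omega^2)k_e\qquad\text{for }|x|\le2\theta .$$

After decreasing $\eta$, no loop of $S_\eta$ has a marked spring of amplitude exactly $\theta$. Otherwise there would be a maximizing sequence with such springs. Translating them to a fixed position and using Lemmas~\ref{relax}(b) and~\ref{split} would give $\theta\in\mathcal A$.

It follows that the finite set
$$\Lambda(a)=\{e\text{ marked}:\ |x_e(a)|_\infty>\theta\}$$
is locally constant on $S_\eta$. Fix a normalized $a_*$ with $\Phi(a_*)>m-\eta$, and let $S$ be the set of $a\in S_\eta$ with $\Lambda(a)=\Lambda(a_*)$. This set is closed. Its points with $\Phi>m-\eta$ are interior to it among normalized loops. Ekeland's principle \cite{Eke} on $S$ therefore gives $a_n\in S$ with $\Phi(a_n)\ge\Phi(a_*)$ and $\Phi'(a_n)\to0$.

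Extract a subsequence with $a_n\rightharpoonup a$ and $\omega(a_n)\to\omega$. By (\ref{grad}) and Lemma~\ref{relax}(b), $F'(a)=\omega^2a$. With $r_n=a_n-a$,
$$T_n:=(F'(a_n)-F'(a),r_n)=\omega^2\|r_n\|^2+o(1).$$
Put $v_e=x_e(a_n)-x_e(a)$ and write $P_e'(x_e(a_n))-P_e'(x_e(a))=K_ev_e$, where $K_e(\varphi)>0$ is a mean value of $P_e''$. Since $v-Dr_n\in B$, (\ref{EL}) gives
$$T_n=\sum_e\av{K_ev_e(Dr_n)_e}=\sum_e\av{K_ev_e^2}.$$
By the Cauchy--Schwarz inequality, $T_n\le\sum_e\av{K_e(Dr_n)_e^2}$.

Outside a fixed finite set of springs, all elongations are at most $2\theta$ in modulus. On that finite set, $Dr_n\to0$ uniformly. Hence
$$T_n\le(\Omega^2+\delta)\|r_n\|^2+o(1).$$
Since $\omega^2\ge\Omega^2+2\delta$, we get $r_n\to0$. So $a$ is normalized, and it is a hard DB.
\end{proof}

\begin{lemma}\label{generic}
For almost every $s$ in (\ref{pert}), the set $\mathcal A\cap(0,1)$ has Lebesgue measure zero for every $J_0>0$ and every $H_0>0$.
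\end{lemma}

\begin{proof}
Let $\lambda$ denote $J_0$ or $H_0$. To an optimal cluster $z$ attach the occupation measure $\mu_z$ defined by
$$\int\zeta\,d\mu_z=\nu(z)\sum_l\sum_{e\text{ marked}}\av{\zeta(x_e(a^l))}.$$
It is a Radon measure on $(-1,1)\setminus\{0\}$, because the elongations are square summable.

Fix $N$ and the $s_n$ with $n>N$, and put $\xi=(\lambda,s_1,\dots,s_N)$. Since $|\zeta_n'(x)|\le C|x|$, the uniform convexity used in Lemma~\ref{relax} makes $x(a)$ Lipschitz in $s$, with constant $C\|a\|$. Thus $F$ has Lipschitz derivatives in $(z,s_1,\dots,s_N)$, uniformly on bounded sets of clusters, and the normalizing factor is Lipschitz in $\xi$. For $\xi,\xi'$ in a small ball and $z$ optimal at $\xi$, it follows that
$$m(\xi')\ge\Phi(z;\xi')\ge m(\xi)+\nabla_\xi\Phi(z;\xi)\cdot(\xi'-\xi)-C|\xi'-\xi|^2,$$
with a uniform $C$, and that
$$\frac{\partial\Phi}{\partial s_n}(z;\xi)=\int\zeta_n\,d\mu_z .$$
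Optimal clusters exist at every $\xi$ by Lemma~\ref{split}. So $m+C|\xi|^2$ is convex on the ball, and each optimal $z$ supplies the subgradient $\nabla_\xi\Phi(z;\xi)+2C\xi$.

For a convex function of $N+1$ variables, the points where the subdifferential has dimension at least $2$ form a set of Hausdorff dimension at most $N-1$ \cite{AAC}. Its projection on $(s_1,\dots,s_N)$ is therefore null. As $m$ is continuous in $(\lambda,s)$, the set of such points is Borel when all the $s_n$ vary, and its projection is analytic, hence measurable. Apply Fubini's theorem and take the union over $N$.

We find that for almost every $s$, for all $\lambda$ and all $N$, the vectors $(\int\zeta_n\,d\mu_z)_{n\le N}$ of the optimal clusters lie on one line. Fix such an $s$ and any $\lambda$. The $\zeta_n$ determine measures, so all the $\mu_z$ lie on the line through two of them, $\mu^0$ and $\mu^1$, or else they all coincide and we take $\mu^0=\mu^1$. In particular
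$$\mu_z\le C_z(\mu^0+\mu^1)\qquad\text{for every optimal }z .$$

Let $\theta\in\mathcal A\cap(0,1)$. Then $x_*=\theta$ or $x_*=-\theta$ is an extreme value of some $x_e(a^l)$, which is a $C^2$ function of $\varphi$. Near the turning point, this function stays within $\epsilon$ of $x_*$ on an interval of length at least $c\sqrt\epsilon$. Hence, for small $\epsilon$,
$$(\mu^0+\mu^1)\big([x_*-\epsilon,x_*+\epsilon]\big)\ge c\sqrt\epsilon .$$
So the fixed measure $\mu^0+\mu^1$ has infinite density at $x_*$. By Lebesgue's differentiation theorem, such points form a null set.
\end{proof}

Theorem~\ref{T2}(b) follows from (\ref{gain}) and Lemmas~\ref{edge}, \ref{pin} and~\ref{generic}.

\paragraph{Counterexamples in the other dimensions}

\begin{proof}[Proof of Theorem~\ref{T3}]
By the Weierstrass theorem there is a polynomial $g$, with positive leading coefficient, such that
$$g<0\ \text{ on }[0,3]\cup[4,7],\qquad\Gamma(5)>0,\quad\text{where }\Gamma(\tau)=\int_0^\tau rg(r)\,dr .$$
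Let $U$ be the even polynomial with $\av{U(A\cos\varphi)}=\Gamma(A^2/2)$. Its lowest term is a negative multiple of $x^4$, and its leading coefficient is positive. Take
$$V=\tfrac12x^2+\epsilon U+\zeta,\qquad W=\tfrac12kx^2,\qquad\zeta=\sum_ns_n\zeta_n .$$
We choose $\epsilon>0$ small, and then $k$ and $\|\zeta\|_{C^4}$ small. The choice $\zeta=0$ gives the polynomial example. Then $V''\ge1/2$ everywhere, and $V''(x)\le1-cx^2$ near zero.

The trial loop is $\sqrt{10}\cos\varphi$ at one site and zero elsewhere. It has $J=5$, and
$$F(a)\ge\min_b\av{V(b+\sqrt{10}\cos\varphi)}\ge\tfrac52+\epsilon\Gamma(5)-\sup|\zeta| .$$
Since $\Omega^2=1+4dk$, it satisfies (\ref{crit}).

\emph{One oscillator.} Let $\zeta=0$, and let $u\not\equiv0$ be a $2\pi$-periodic solution of $\omega^2u''+V'(u)=0$ with $\omega\ge1$ and $\av{u'^2}\le6$. We claim that
\begin{equation}\label{osc}
3<\av{u'^2}<4 .
\end{equation}
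The function $u$ vanishes somewhere, so its amplitude $A$ is bounded independently of $\epsilon$. Put $\tau=A^2/2$. After division by $A$, the equation is a regular perturbation of the harmonic oscillator, of size $O(\epsilon\tau)$. The first-order period formula gives the squared frequency
$$1+2\epsilon\tau g(\tau)+O(\epsilon^2\tau^2).$$
This frequency is less than $2$, so $u$ covers its orbit once, and $\av{u'^2}=\tau(1+O(\epsilon))$. Thus $\tau\le7$. The condition $\omega\ge1$ then confines $\tau$ to a fixed compact subinterval of $(3,4)$. This proves (\ref{osc}) for small $\epsilon$.

\emph{A gap in the pseudoaction.} We show that for small $k$ and $\zeta$, no DB with $\omega\ge\Omega$ has $J\in[9/2,11/2]$. Otherwise, take a sequence of such DBs with $k\to0$ and $\zeta\to0$. The estimates of Lemma~\ref{relax}, using $V$ alone for coercivity, bound $u$ and $\omega$ uniformly. Along any sequence of sites, a subsequence of the $u_i$ converges in $C^2$, either to zero or to a solution satisfying (\ref{osc}). Two nonzero limits would require $J>6$. So, after translation,
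$$\limsup\av{u_0'^2}\le4,\qquad\sup_{i\ne0}|u_i|_\infty\to0 .$$

For small $x,x'$ we have
$$(V'(x)-V'(x'))(x-x')\le(x-x')^2-c(x-x')^4 .$$
Average this over two independent phases. With $\rho_i=\av{a_i^2}^{1/2}$, it gives $\av{V'(u_i)a_i}\le\rho_i^2-c\rho_i^4$ for $i\ne0$. Multiplying (\ref{motion}) by $a_i$, we obtain
\begin{equation}\label{tail}
(1+4dk)\rho_i^2\le\omega^2\av{a_i'^2}\le\rho_i^2-c\rho_i^4+k\rho_i\sum_j(\rho_i+\rho_j).
\end{equation}
Hence $c\rho_i^3\le k(\Delta\rho)_i$ for $i\ne0$. Put
$$\delta=\max\Big(\sup_{i\ne0}\rho_i,\ \sqrt{3k/c}\Big),$$
which tends to zero.
\begin{itemize}
\item If $d\ge5$, $\rho$ is subharmonic off the origin. Comparison outside the neighbors of the origin gives $\rho_i\le C\delta G_i$ for $i\ne0$, and $G\in\ell^2$.
\item If $d=1$, the sequence $w_i=\delta/|i|$ satisfies $k(\Delta w)_i\le3k\delta/|i|^3\le cw_i^3$ for $|i|\ge2$. So $\rho-w$ has no positive maximum there, and $\rho_i\le\delta/|i|$ for $i\ne0$.
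\end{itemize}
In both cases $\sum_{i\ne0}\rho_i^2\to0$. By (\ref{tail}), $\sum_{i\ne0}\av{a_i'^2}\to0$ as well. Thus $\limsup J\le4$, a contradiction.

\emph{The energy.} For loops with $J\le12$, we have $V''=1+o(1)$ on the range of the displacements as $\epsilon,k,\zeta\to0$. So $2F(a)$ and $(F'(a),a)$ both equal $(1+o(1))\sum_i\rho_i^2$. In particular the trial loop has energy $5+o(1)$. A DB with this energy and $\omega\ge1$ has $J\le2H\le12$, and
$$\sum_i\rho_i^2\le J\le\omega^2J=(1+o(1))\sum_i\rho_i^2=5+o(1).$$
Its pseudoaction would lie in the excluded interval.
\end{proof}

\section{Perspectives}

For even and for typical potentials, the behavior at large amplitude does not decide whether the pseudoaction of the trial loop is reached. Theorem~\ref{T2} allows forces that saturate, while the polynomial of Theorem~\ref{T3} grows faster than $x^2$. What matters is whether the tail of a DB at the band edge can have finite pseudoaction. The tails $1/|i|$ in a chain and $|i|^{2-d}$ for $d\ge5$ are square summable, and Lemma~\ref{edge} excludes such tails for optimal loops in dimensions $2$, $3$, $4$.

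Some questions remain open. We do not know whether the null set in Theorem~\ref{T2}(b) is empty. That theorem therefore says nothing about one specified asymmetric potential that is not covered by Theorem~\ref{T1}. By Lemma~\ref{pin}, an exception would require optimal clusters realizing every sufficiently small amplitude, as would happen if a DB could slide freely through the lattice. The proof of Theorem~\ref{T2} also uses scalar displacements and the bipartite structure of $\Z^d$. Vector displacements, frustrated lattices, soft DBs and the stability of the solutions are not treated here.

\end{document}
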